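\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\f}{\mathrm{f}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the diffusive spectral stability of phase waves\\ in the FitzHugh--Nagumo system}
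\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the stability of phase waves, the wave trains of the FitzHugh--Nagumo system that follow a relaxation oscillation through both of its fold points. Avery, Carter, de Rijk, and Scheel proved that these waves are spectrally stable, that their critical spectrum obeys an explicit formula involving the Airy function, and that their effective diffusivity is of order $\eps^{2/3}$. Their proof uses geometric desingularization, Lin's method, and exponential trichotomies. We prove the full theorem, with slightly sharper bounds, without these tools. One contraction argument reduces the eigenvalue problem near the origin to a planar system along the entire wave. The derivative of the wave controls the Green's function of its fast component, and the formula follows by dominated convergence. An energy identity and a compactness argument handle the rest of the spectrum.
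\end{abstract}

\tableofcontents

\section{Introduction}

Identical oscillators coupled by diffusion can settle into a wave train, in which all points oscillate with one period and the phase varies linearly in space. Whether this synchronized state survives a disturbance, and how fast it is restored, depends on the spectrum of the linearization. For the phase waves of the FitzHugh--Nagumo system, this spectrum was determined by Avery, Carter, de Rijk, and Scheel~\cite{ACRS}. Our purpose is to give a short and elementary proof of their theorem. We recall some background in \S\ref{s:background}, describe the waves in \S\ref{s:waves}, and state the theorem and the ideas of the proof in \S\ref{s:main}.

\subsection{Synchronization of relaxation oscillations}\label{s:background}

\paragraph{Effective diffusivity.} By translation invariance, the spectrum of a wave train contains a curve $\lambda(\rho)$ through the origin, parameterized by the Bloch wavenumber $\rho$. Its first derivative gives the speed at which phase modulations travel, and $d_{\mathrm{eff}}=-\lambda''(0)$ measures how fast they spread and decay~\cite{DSSS}. A stability proof has to show that $d_{\mathrm{eff}}>0$ and that all nonzero spectrum lies to the left of the imaginary axis.

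\paragraph{Trigger waves and phase waves.} In a system with two time scales, a wave train consists of long plateaus joined by fast layers. In a \emph{trigger wave} the layers avoid the folds of the critical manifold. Such waves were constructed in~\cite{Soto}, and their spectra were studied in~\cite{Eszter}. In a \emph{phase wave}, constructed in~\cite{CS}, each layer ends at a fold. There the slow and the unstable direction of the linearization cannot be separated uniformly, and this passage determines $d_{\mathrm{eff}}$.

\subsection{Wave trains in the FitzHugh--Nagumo system}\label{s:waves}

\paragraph{The oscillatory regime.} The system is
\begin{equation}\label{FHN}
u_t=u_{xx}+f(u)-w,\qquad w_t=\eps g(u,w),
\end{equation}
where $f(u)=u(u-a)(1-u)$, $g(u,w)=u-\gamma w-a$, and $0<\eps\ll1$. With $D=\sqrt{1-a+a^2}$, we fix parameters and a wave speed $c$ such that
\begin{equation}\label{parameters}
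0<a<\frac12,\qquad 0<\gamma<\gamma_*(a)=\frac{9}{1+2a-2a^2+(1-2a)D},\qquad c>c_*(a)=\frac{D}{\sqrt2}.
\end{equation}
The cubic $f$ has its local minimum at $u_1=\frac13(1+a-D)$ and its local maximum at $\bar u_1=\frac13(1+a+D)$. These are the \emph{lower} and the \emph{upper fold}. It takes the same two values again at $u_2=u_1+D$ and $\bar u_2=\bar u_1-D$. Write $g_i=g(u_i,f(u_i))$ and $\bar g_i=g(\bar u_i,f(\bar u_i))$. The bound on $\gamma$ says that $g_1<0<\bar g_1$. Since $\bar g_1-g_1<\bar u_1-u_1$, we have
\begin{equation}\label{signs}
|g_1|+\bar g_1<\tfrac23D,\qquad g_2=g_1+D>0,\qquad \bar g_2=\bar g_1-D<0 .
\end{equation}

\paragraph{Periodic wave trains.} Solutions of \eqref{FHN} that depend only on $\xi=x-ct$ satisfy
\begin{equation}\label{TW}
u'=v,\qquad v'=-cv-f(u)+w,\qquad w'=-\frac{\eps}{c}\,g(u,w).
\end{equation}
At $\eps=0$ and $w=f(u_1)$ there is a heteroclinic solution $u_\f$ with $u_\f'<0$, the \emph{front}. It leaves the saddle $u_2$ along its unstable manifold and, because $c>c_*(a)$, reaches $u_1$ along a center manifold~\cite[\S3.3]{CS}. The point symmetry of the cubic turns it into a \emph{back} from $\bar u_2$ to $\bar u_1$. The singular orbit $\Gamma_0$ consists of the front, the \emph{left arc} of $\{v=0,\,w=f(u)\}$ from $u_1$ to $\bar u_2$, the back, and the \emph{right arc} from $\bar u_1$ to $u_2$. We call these two closed arcs the \emph{slow arcs}. We have $f'\le0$ on both, $g<0$ on the left one, and $g>0$ on the right one.

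\begin{theorem}[{\cite[Theorem~1.1 and Proposition~4.3]{CS}}]\label{thm:existence}
For small $\eps>0$, system \eqref{TW} has a periodic orbit $\Gamma_\eps=(U,U',W)$ of period $L=L_\eps$. As $\eps\to0$, it converges to $\Gamma_0$ as an oriented closed curve, that is, uniformly after reparameterization, and
\[
\eps L_\eps\to L_0=\left(\int_{u_1}^{\bar u_2}+\int_{\bar u_1}^{u_2}\right)\frac{-cf'(u)}{g(u,f(u))}\de u>0 .
\]
\end{theorem}

In~\cite{CS}, $\gamma$ is taken small enough for the kinetics to have a single equilibrium; the range \eqref{parameters} is that of~\cite[Theorem~1.1]{ACRS}. The distinction plays no role below. Under \eqref{parameters}, our proof applies to every family of periodic orbits with these two convergence properties.

\subsection{Main result: spectral stability of phase-wave trains}\label{s:main}

\paragraph{Stability and effective diffusivity.} In the comoving frame, the linearization at the wave train is
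\[
\El_\eps\begin{pmatrix}u\\ w\end{pmatrix}=\begin{pmatrix}u''+cu'+f'(U)u-w\\ cw'+\eps(u-\gamma w)\end{pmatrix},
\]
acting on $L^2(\R)\times L^2(\R)$ with domain $H^2(\R)\times H^1(\R)$. Replacing $\partial_\xi$ by $\partial_\xi+\ri\rho$ and imposing $L$-periodicity gives the Bloch operators $\El_{\rho,\eps}$, $\rho\in\R$. The spectrum $\Sigma(\El_\eps)$ is the union of their eigenvalues~\cite{Gardner,KP}.

Let $-\Omega_0$ be the largest zero of the Airy function $\Ai$. Set $\theta_\lf=(D|g_1|)^{1/3}/c$ and $\theta_\uf=(D\bar g_1)^{1/3}/c$, and define
\begin{align}
\Upsilon_j(z)&=\frac{z^2}{\theta_jc^3\Ai'(-\Omega_0)^2}\int_{-\Omega_0}^\infty \re^{\frac{z^2}{\theta_jc^3}(y+\Omega_0)}\left(y\Ai(y)^2-\Ai'(y)^2\right)\de y,\qquad j=\lf,\uf,\label{Upsilon}\\
\kappa&=\frac{2\Omega_0D^{2/3}}{3c^2}\left(\frac1{|g_1|^{1/3}g_2}+\frac1{\bar g_1^{1/3}|\bar g_2|}\right)>0.\notag
\end{align}

\begin{theorem}[{Main result; cf.~\cite[Theorem~1.2]{ACRS}}]\label{thm:main}
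Assume \eqref{parameters} and let $\delta>0$. There are constants $b,C>0$ and $\mu\in(0,1)$ such that the following holds for all sufficiently small $\eps>0$.
\begin{enumerate}
\item[(i)] \emph{Spectral stability:} Every $\lambda\in\Sigma(\El_\eps)$ satisfies
\begin{equation}\label{gap}
\Re\lambda\le-b\min\{\eps,\ \eps^{2/3}|\lambda|^2\}.
\end{equation}
Thus $\Sigma(\El_\eps)\subset\{\Re\lambda<0\}\cup\{0\}$, and spectrum with $|\lambda|\ge\mu\eps^{1/6}$ has $\Re\lambda\le-b\mu^2\eps$.
\item[(ii)] \emph{Main formula:} Let $|\Im\lambda|\le\mu$, $|\Re\lambda|\le\mu\eps^{1/6}$, and $z=\lambda\eps^{-1/6}$. Then $\lambda\in\Sigma(\El_\eps)$ if and only if
\begin{equation}\label{mainformula}
\re^{(\frac\lambda c-\ri\rho)L}=\left(1+\Upsilon_\lf(z)\frac{u_1-u_2+\mathcal E_\lf}{g_2}\right)\left(1+\Upsilon_\uf(z)\frac{\bar u_1-\bar u_2+\mathcal E_\uf}{\bar g_2}\right)+\mathcal E
\end{equation}
for some $\rho\in\R$, and then $\lambda$ is an eigenvalue of $\El_{\rho,\eps}$. The residuals are functions of $(\lambda,\eps)$ with
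\[
|\mathcal E_\lf|,|\mathcal E_\uf|\le\delta,\qquad|\mathcal E|\le C\big|\lambda\log|\lambda|\big|.
\]
The eigenvalue $0$ of $\El_{0,\eps}$ is algebraically simple.
\item[(iii)] \emph{Critical spectral curve:} The solutions $(\lambda,\rho)\in\C\times\R$ of \eqref{mainformula} near $(0,0)$ form an analytic curve $\lambda=\lambda_\eps(\rho)$ with $\lambda_\eps(0)=0$. The group velocity $c_{\mathrm g}=c+\ri\lambda_\eps'(0)$ and the effective diffusivity $d_{\mathrm{eff}}=-\lambda_\eps''(0)>0$ satisfy
\[
|c_{\mathrm g}|\le C\eps|\log\eps|\le\delta,\qquad\left|d_{\mathrm{eff}}-\frac{2\kappa c^3}{L_0}\eps^{2/3}\right|\le\delta\eps^{2/3}.
\]
\end{enumerate}
\end{theorem}

\paragraph{Comparison: the original proof.} The statement in~\cite{ACRS} is slightly weaker. It has an unspecified gap $\eta(\eps)>0$ in (i), an additional term $C\eps^{1/3}$ in the bound on $\mathcal E$, and only $|c_{\mathrm g}|\le\delta$. Its proof is the only earlier one we know of. For small $\lambda$, it constructs exponential trichotomies away from the folds, blows up the coupled existence and eigenvalue problems in four charts at the folds, and joins the pieces by Lin's method. Intermediate and large $\lambda$ need separate arguments. We use none of the lemmas of~\cite{ACRS}. We also derive all the estimates we need on the passage of the wave through the folds from the qualitative convergence in Theorem~\ref{thm:existence}.

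\paragraph{Consequences.} Theorem~\ref{thm:main} is the spectral input for the nonlinear stability of phase waves~\cite{pulled,AdR}. It also enters the stability and selection results for the invasion fronts that leave these waves in their wake~\cite{pulled,pushed,fronts}.

\paragraph{Technical approach.} The proof rests on three observations.

First, the strongly stable direction of the eigenvalue problem stays separated from the other two along the whole wave, including the folds. One periodic Riccati transformation removes it and leaves an exact planar system.

Second, the derivative of the wave solves this system at $\lambda=0$, and $U'$ has a sign near each fold. This gives an explicit expression for the Green's function of the fast component. After rescaling, it converges to the probability density $\Ai(t-\Omega_0)^2/\Ai'(-\Omega_0)^2$ on $t>0$. The main effect of $\lambda$ is an exponential weight, so $1-\Upsilon_j$ appears as a Laplace transform of this density. Convergence without a rate suffices, because analyticity in $\lambda$ turns it into the expansion that defines $d_{\mathrm{eff}}$.

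Third, away from $\lambda=0$, an energy identity forces the $w$-component of an unstable eigenfunction to be small. In the limit only a scalar equation remains, which has no bounded solution.

Several ingredients are borrowed. From~\cite{ACRS} we take the form of the answer, the substitution \eqref{substitution}, the scale $\eps^{1/6}$, the idea of comparing with the derivative of the wave at the fold, and the Airy identities in Appendix~\ref{app:airy}. The stable direction is also split off in~\cite[\S4.1]{ACRS}, but only near the folds. The Riccati transformation goes back to~\cite{Chang}, and it is used in~\cite{dRDR,ACRS} to separate slow from fast variables. The Airy asymptotics at a fold are classical~\cite{MR,KS}. Jump relations akin to \eqref{jump} occur in the phase reduction of relaxation oscillators~\cite{Izhikevich}. The energy identity is the usual one for skew-gradient systems~\cite{Yanagida}, and the scalar equation is treated with the weight of~\cite{Sattinger}.

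\subsection{Outline of the paper}

In \S\ref{sec:setup} we reduce Theorem~\ref{thm:main} to two propositions, one for each of two regions of the $\lambda$-plane. Small $\lambda$ is treated in \S\ref{sec:R1}, using the analysis of the folds in \S\ref{sec:folds}. All other $\lambda$ are treated in \S\ref{sec:R2}. Appendix~\ref{app:airy} collects facts about the Airy function.

\section{Setup and strategy of proof}\label{sec:setup}

Throughout, $\eps$ is sufficiently small. The letters $b$ and $C$ denote small and large positive constants, which are independent of $\eps$, $\lambda$, and $\xi$ and may change from line to line. We write $F_1\asymp F_2$ if $bF_2\le F_1\le CF_2$, and $F_\pm=\max\{\pm F,0\}$.

\subsection{Consequences of the existence analysis}

A \emph{limit profile} is a solution of \eqref{TW} with $\eps=0$ that lies in $\Gamma_0$. It is either an equilibrium on a slow arc or a translate of the front or the back.

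\begin{lemma}\label{lem:limit}
\begin{enumerate}
\item[(i)] If $\eps_n\to0$ and $\xi_n\in\R$, then a subsequence of $\Gamma_{\eps_n}(\xi_n+\cdot)$ converges locally uniformly to a limit profile.
\item[(ii)] Let $F\colon\R^3\to\R$ be continuous and nonnegative on the slow arcs, and let $\varsigma>0$. There is a constant $C_\varsigma$ such that $\int_\eta^\xi F(\Gamma_\eps)_-\le\varsigma(\xi-\eta)+C_\varsigma$ for all $\eta\le\xi$ and all small $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from continuous dependence on initial data and parameters. For (ii), note that $F(\Gamma_\eps)\ge-\varsigma/2$ except during two passages per period along compact parts of the front and the back. There $|U'|$ is bounded below, so these passages take bounded time, whereas $L\to\infty$.
\end{proof}

We define a function $\hat r$ on $\Gamma_0$ as follows. On the slow arcs, $\hat r=-c/2+\sqrt{c^2/4-f'(u)}\ge0$ is the larger eigenvalue of the linearized $(u,v)$-system; it vanishes only at the folds. On the front and the back, $\hat r=u''/u'$ is the slope $\mathrm dv/\mathrm du$ of the orbit. These orbits are tangent to the unstable direction at one end and to the center direction at the other, so $\hat r$ is continuous. Along every limit profile,
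\begin{equation}\label{rhat}
\hat r'+c\hat r+\hat r^2=-f'(u).
\end{equation}
We extend $\hat r$ continuously to $\R^3$ and put $\hat r_\eps(\xi)=\hat r(\Gamma_\eps(\xi))$.

\subsection{Spectral problem setup}

A number $\lambda$ is an eigenvalue of $\El_{\rho,\eps}$ if and only if the differential equation $(\El_\eps-\lambda)(u,w)^\top=0$ has a nontrivial solution with $(u,w)(\xi+L)=\re^{\ri\rho L}(u,w)(\xi)$. The substitution
\begin{equation}\label{substitution}
u=\re^{k\xi}p,\qquad w=-\frac\eps c\,\re^{k\xi}q,\qquad k=\frac\lambda c,
\end{equation}
turns this problem into
\begin{gather}
p''+(c+2k)p'+(f'(U)+k^2)p+\frac\eps cq=0,\qquad q'=p+\frac{\eps\gamma}cq,\label{evp}\\
(p,q)(\xi-L)=\sigma\,(p,q)(\xi),\qquad\sigma=\re^{(k-\ri\rho)L}.\label{floquet}
\end{gather}
At $\lambda=\rho=0$, the derivative of the wave gives the solution $(p,q)=(U',G)$, where $G=g(U,W)$. We distinguish the regions
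\[
R_1(\mu)=\{|\lambda|<\mu\},\qquad R_{2,\eps}(\mu)=\{|\lambda|\ge\mu,\ \Re\lambda\ge-\tfrac12\eps\gamma\}.
\]

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:R1}
Given $\delta>0$, there are $b,C>0$ and $\mu\in(0,1)$ such that, for small $\eps$, all spectrum in $R_1(\mu)$ satisfies \eqref{gap}, and parts (ii) and (iii) of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proposition}\label{prop:R2}
Fix $\mu>0$. For small $\eps$, the operator $\El_\eps$ has no spectrum in $R_{2,\eps}(\mu)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu$ from Proposition~\ref{prop:R1}. By Proposition~\ref{prop:R2}, spectrum outside $R_1(\mu)$ has $\Re\lambda<-\frac12\eps\gamma$. It therefore satisfies \eqref{gap} once $b\le\gamma/2$.
\end{proof}

\section{The region \texorpdfstring{$R_1(\mu)$}{R1}}\label{sec:R1}

In this section and the next, $z=\lambda\eps^{-1/6}$, and $o(1)$ denotes a quantity that tends to zero as $(\eps,\lambda)\to(0,0)$ subject to $|\Re z|\le1$. We always assume $|\lambda|\le\mu_0$, where $\mu_0\in(0,c^2)$ is independent of $\eps$ and will be decreased finitely many times.

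\subsection{Reduction to a planar system}

Let $B$ be a continuous $L$-periodic function that lies within $c/4$ of $c+\hat r_\eps$ or of $c+2\hat r_\eps$ in the supremum norm. Lemma~\ref{lem:limit}(ii) gives $\Re\int_\eta^\xi B\ge\frac c2(\xi-\eta)-C$ for $\eta\le\xi$. For continuous $L$-periodic $F$, the equation $\psi'+B\psi=F$ therefore has a unique bounded solution $\psi=(\partial+B)^{-1}F$. It is periodic, and
\begin{equation}\label{green}
\psi(\xi)=\int_{-\infty}^\xi\re^{-\int_\eta^\xi B}F(\eta)\de\eta,\qquad|\psi(\xi)|\le C\int_{-\infty}^\xi\re^{-c(\xi-\eta)/2}|F(\eta)|\de\eta .
\end{equation}

\begin{lemma}\label{lem:riccati}
The system
\begin{equation}\label{riccati}
r'+(c+2k+r)r=-f'(U)-k^2+\eps s,\qquad s'+\left(c+2k+r+\frac{\eps\gamma}c\right)s=\frac1c
\end{equation}
has an $L$-periodic solution $(r,s)$ that is analytic in $\lambda$ and real for real $\lambda$. If $(r_0,s_0)$ denotes its value at $\lambda=0$, then
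\[
\|r_0-\hat r_\eps\|_\infty=o(1),\qquad s_0\asymp1,\qquad\|r-r_0\|_\infty+\|s-s_0\|_\infty\le C|\lambda|,\qquad\Re\int_0^Lr\ge bL .
\]
\end{lemma}

\begin{proof}
Consider continuous periodic $r$ in a small ball $\|r-\hat r_\eps\|_\infty\le\varsigma$. By \eqref{green}, the second equation defines $s$ as a uniformly bounded and uniformly Lipschitz function of $r$. The first equation then reads
\begin{equation}\label{fixedpoint}
r=(\partial+c+2\hat r_\eps)^{-1}\left[\hat r_\eps^2-f'(U)-(r-\hat r_\eps)^2-2kr-k^2+\eps s\right].
\end{equation}
We claim that $(\partial+c+2\hat r_\eps)^{-1}[\hat r_\eps^2-f'(U)]-\hat r_\eps\to0$ uniformly as $\eps\to0$. Evaluate this function at arbitrary points $\xi_n$, with $\eps_n\to0$, and pass to a limit profile. By dominated convergence, the integral in \eqref{green} tends to the bounded solution of $\psi'+(c+2\hat r)\psi=\hat r^2-f'(u)$ along the profile. By \eqref{rhat} this solution is $\hat r$, which proves the claim.

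The right-hand side of \eqref{fixedpoint} thus lies within $o(1)+C(\varsigma^2+|\lambda|)$ of $\hat r_\eps$, where the $o(1)$-term does not depend on $\lambda$. Its Lipschitz constant is at most $C(\varsigma+|\lambda|+\eps)$. If we choose first $\varsigma$ and then $\mu_0$ small, it is a contraction of the ball for $|\lambda|\le2\mu_0$. The fixed point is a uniform limit of iterates, so it is analytic in $\lambda$ and real for real $\lambda$, and it satisfies the first estimate. The second estimate follows from the formula in \eqref{green}, and the third from Cauchy's inequality.

Finally, $W'=O(\eps)$, so the wave spends a time at least $bL$ near the middle of a slow arc, where $\hat r\ge b$. Together with Lemma~\ref{lem:limit}(ii), this gives $\int_0^L\hat r_\eps\ge bL$. The last estimate follows for small $\mu_0$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $\rho\in\R$. A pair $(p,q)$ satisfying \eqref{floquet} solves \eqref{evp} if and only if it solves
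\begin{equation}\label{planar}
p'=rp-\eps sq,\qquad q'=p+\frac{\eps\gamma}cq .
\end{equation}
In particular, $(U',G)$ solves \eqref{planar} at $\lambda=0$, so that
\begin{equation}\label{Uprime}
U''=r_0U'-\eps s_0G .
\end{equation}
\end{lemma}

\begin{proof}
Put $d=p'-rp+\eps sq$. Given the equation for $q$, the identities \eqref{riccati} turn the first equation in \eqref{evp} into $d'+(c+2k+r)d=0$. If $d\ne0$, then \eqref{floquet} gives $L\Re k=\Re\int_0^L(c+2k+r)$. This is impossible, since $|k|<c$ and $\Re\int_0^Lr>0$.
\end{proof}

\subsection{Solving the eigenvalue problem across the fold points}

We cut the wave where it crosses the level $W=\frac12(f(u_1)+f(\bar u_1))$. Let $\xi_-$ be a crossing on the right arc and $\xi_+$ the next one, on the left arc. The interval $\mathcal I_\lf=[\xi_-,\xi_+]$ contains the front and the lower fold, and $\mathcal I_\uf=[\xi_+,\xi_-+L]$ contains the back and the upper fold. We compare a solution of \eqref{planar} with $(U',G)$ by means of
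\[
\Delta=Gp-U'q,\qquad Q=q/G .
\]
At the cuts $G\ne0$, so $(\Delta/\eps,Q)$ are coordinates there. Let $T_j(\lambda)$ be the matrix, in these coordinates, of the evolution of \eqref{planar} from the right end of $\mathcal I_j$ to its left end. It is analytic in $\lambda$. Define
\[
A_\lf=1-\frac{D}{g_2}\Upsilon_\lf,\qquad A_\uf=1+\frac D{\bar g_2}\Upsilon_\uf,\qquad A=A_\lf A_\uf .
\]
The next result is the core of the argument and is proved in \S\ref{sec:folds}.

\begin{proposition}\label{prop:transfer}
For $j=\lf,\uf$ the following hold.
\begin{enumerate}
\item[(i)] $\Re r\ge-C(\Re\lambda)^2$ on $\mathcal I_j$, outside an interval of length $C\eps^{-1/3}$.
\item[(ii)] $T_j(\lambda)=\diag(0,A_j(z))+o(1)$.
\item[(iii)] $\|T_j'(0)\|\le C|\log\eps|$.
\end{enumerate}
\end{proposition}

\subsection{Derivation of the main formula}

By Lemma~\ref{lem:Upsilon}, the functions $A_j$ are bounded on the strip $|\Re z|\le1$, and $A(z)=1+\kappa z^2+O(z^4)$. Fix $z_0\in(0,1)$ such that
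\begin{equation}\label{z0}
|A_j(z)-1|\le\tfrac15,\qquad|\log A(z)-\kappa z^2|\le\tfrac14\kappa|z|^2\qquad\text{for }|z|\le z_0 .
\end{equation}
The matrix $\mathcal M=T_\lf T_\uf$ is the backward monodromy matrix of \eqref{planar}. Let $m(\lambda)$ be an eigenvalue of $\mathcal M(\lambda)$ of largest modulus.

\begin{proposition}\label{prop:multiplier}
Let $|\Re z|\le1$ and $\rho\in\R$. Then $\lambda$ is an eigenvalue of $\El_{\rho,\eps}$ if and only if
\begin{equation}\label{exact}
\re^{(\frac\lambda c-\ri\rho)L}=m(\lambda).
\end{equation}
We have $m(\lambda)=A(z)+o(1)$. On the disc $|z|\le z_0$, the function $m$ is analytic, real for real $\lambda$, and
\begin{equation}\label{expansion}
m(\lambda)=A(z)+m'(0)\lambda+o(1)z^2,\qquad|m'(0)|\le C|\log\eps| .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:planar}, $\lambda$ is an eigenvalue of $\El_{\rho,\eps}$ if and only if $\sigma$ is an eigenvalue of $\mathcal M$. Liouville's formula and Lemma~\ref{lem:riccati} give $|\det\mathcal M|\le\re^{-bL}$. So the other eigenvalue of $\mathcal M$ has modulus at most $\re^{-bL/2}$, while $|\sigma|\ge\re^{-\eps^{1/6}L/c}$. This proves the first assertion. It also shows that $m=\operatorname{tr}\mathcal M+o(1)=A(z)+o(1)$, by Proposition~\ref{prop:transfer}(ii).

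For $|z|\le z_0$ we have $|A|\ge\frac12$. Hence $m$ is a simple eigenvalue with a uniformly bounded spectral projection $\Pi$, and it is analytic and real for real $\lambda$. The periodic solution $(U',G)$ shows that $m(0)=1$. Proposition~\ref{prop:transfer}(ii) and (iii) bound $m'(0)=\operatorname{tr}(\Pi(0)\mathcal M'(0))$. Finally, $m(\eps^{1/6}z)-A(z)-m'(0)\eps^{1/6}z$ tends to zero uniformly on $|z|\le z_0$ and vanishes to second order at $z=0$. Dividing by $z^2$ and applying the maximum principle gives \eqref{expansion}.
\end{proof}

\subsection{Analysis of the main formula}

For $z$ away from the origin, stability comes down to the following inequality.

\begin{lemma}\label{lem:A}
There is $b>0$ such that $|A(z)|\le1-b$ whenever $|z|\ge z_0$ and $|\Re z|\le b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Upsilon}, $A$ is continuous on the strip $|\Re z|\le1$ compactified by a point at infinity. So it suffices to show $|A(\ri y)|<1$ for $0<|y|\le\infty$. At such points $0<\Upsilon_\lf,\Upsilon_\uf\le1$.

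With $\alpha_\lf=|g_1|/D$ and $\alpha_\uf=\bar g_1/D$, we obtain from \eqref{signs} that
\[
A_j=1-\frac{\Upsilon_j}{1-\alpha_j},\qquad\alpha_\lf+\alpha_\uf<\frac23 .
\]
Label the two folds $i$ and $j$ so that $\alpha_i\le\alpha_j$. Then $\alpha_i<\frac13$ and $\alpha_j<\frac23$, whence $-\frac12<A_i<1$ and $-2<A_j<1$. If $A_j\ge-1$, we are done. Otherwise $\Upsilon_j>2(1-\alpha_j)>\frac23$. Since $\theta_i\le\theta_j$, formula \eqref{laplace} gives $\Upsilon_i\ge\Upsilon_j$. Thus $A_i<\frac13$, and $|A_iA_j|<\frac12\cdot2=1$.
\end{proof}

\begin{remark}
The corresponding step in~\cite[\S3.6.2]{ACRS} uses $\theta_\uf>\theta_\lf$. We avoid this inequality, because
$\bar g_1-|g_1|=\frac23(1-2a)\big(1-\frac19(1+a)(2-a)\gamma\big)$ is negative for $\gamma$ close to $\gamma_*(a)$.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:R1}}

We take $\mu\le\mu_0/2$ small, and then $\eps$ small.

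\paragraph{Spectral stability.} Let $\lambda\in R_1(\mu)$ be in the spectrum. We may assume $\Re\lambda\ge-\eps$. Along solutions of \eqref{planar}, the norm $|p|+\sqrt\eps|q|$ grows in backward time at rate at most $(\Re r)_-+C\sqrt\eps$. Averaging over a period, we obtain from \eqref{floquet} and Proposition~\ref{prop:transfer}(i) that
\[
\Re\lambda\le C\sqrt\eps+C(\Re\lambda)^2 .
\]
Hence $\Re\lambda\le C\sqrt\eps$. So $|\Re z|\le C\eps^{1/3}$, and \eqref{exact} gives $\frac Lc\Re\lambda=\log|m(\lambda)|$.

If $|z|\ge z_0$, then $|m|\le1-b$ by Proposition~\ref{prop:multiplier} and Lemma~\ref{lem:A}, and therefore $\Re\lambda\le-b\eps$. If $|z|\le z_0$, then $m'(0)\lambda=o(1)z$, and \eqref{expansion} implies
\begin{equation}\label{logm}
\log m(\lambda)=m'(0)\lambda+\log A(z)+o(1)z^2 .
\end{equation}
Using \eqref{z0} and $\Re(z^2)=2(\Re z)^2-|z|^2$, we find
\[
\left(\frac Lc-m'(0)-2\kappa\eps^{-1/3}\Re\lambda\right)\Re\lambda\le-\frac\kappa2|z|^2 .
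\]
The factor in parentheses is $\asymp\eps^{-1}$. Thus $\Re\lambda\le-b\eps|z|^2$, and \eqref{gap} holds in both cases.

\paragraph{The residual terms.} We show that the right-hand side of \eqref{mainformula} equals $m(\lambda)$ for suitable residuals. Put $\mathcal E=m'(0)\lambda$ if $|z|\le z_0$, and $\mathcal E=0$ otherwise. In the first case $|\log\eps|\le6\big|\log|\lambda|\big|$, so $\mathcal E$ obeys the stated bound. By Proposition~\ref{prop:multiplier}, the remaining error $E=m-A-\mathcal E$ is $o(1)\min\{1,|z|^2\}$. Let $\chi$ be a root of smallest modulus of
\[
(A_\lf+\chi)(A_\uf+\chi)=A+E .
\]
Vieta's formulas give $|\chi|^2\le|E|$ and $|\chi||A_\lf+A_\uf|\le2|E|$. Using the first bound for $|z|>z_0$ and the second for $|z|\le z_0$, we get $\chi=o(1)\min\{1,|z|^2\}$. Set $\mathcal E_\lf=g_2\chi/\Upsilon_\lf$ and $\mathcal E_\uf=\bar g_2\chi/\Upsilon_\uf$, with value $0$ at $z=0$. By Lemma~\ref{lem:Upsilon}, both have modulus at most $\delta$ when $\mu$ and $\eps$ are small. With these choices, \eqref{mainformula} is \eqref{exact}.

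\paragraph{Simplicity.} At $\lambda=0$, the shift $\xi\mapsto\xi-L$ acts on the three-dimensional solution space of \eqref{evp}. Its eigenvalues are $m(0)=1$, the exponentially small eigenvalue of $\mathcal M(0)$, and $\exp\int_0^L(c+r_0)>1$; see the proof of Lemma~\ref{lem:planar}. So $1$ is simple, and $\Psi_0=(U',W')^\top$ spans the kernel of $\El_{0,\eps}$.

Continue $\Psi_0$ analytically to solutions of $(\El_\eps-\lambda)\Psi_\lambda=0$ with $\Psi_\lambda(\cdot-L)=\re^{-\lambda L/c}m(\lambda)\Psi_\lambda$. The derivative $\dot\Psi$ at $\lambda=0$ satisfies
\[
\El_\eps\dot\Psi=\Psi_0,\qquad\dot\Psi(\cdot-L)-\dot\Psi=\left(m'(0)-L/c\right)\Psi_0\ne0 .
\]
If $\El_\eps\Phi=\Psi_0$ had an $L$-periodic solution, then $\dot\Psi-\Phi$ would be a generalized eigenvector of the shift for the simple eigenvalue $1$. Hence $0$ is algebraically simple.

\paragraph{The critical curve.} Near $(0,0)$, equation \eqref{exact} reads $\ri\rho=\lambda/c-\ell(\lambda)/L$, where $\ell=\log m$. By \eqref{logm}, the real numbers $\ell'(0)$ and $\ell''(0)$ satisfy $\ell'(0)=O(|\log\eps|)$ and $\ell''(0)=(2\kappa+o(1))\eps^{-1/3}$. The inverse function theorem gives the analytic curve $\lambda_\eps$, with
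\[
\lambda_\eps'(0)=\frac{\ri c}{1-c\ell'(0)/L}=\ri c+O(\eps|\log\eps|),\qquad
\lambda_\eps''(0)=\frac{c\,\ell''(0)\lambda_\eps'(0)^2}{L-c\ell'(0)}=-\left(\frac{2\kappa c^3}{L_0}+o(1)\right)\eps^{2/3}.
\]
This completes the proof.\qed

\section{Eigenvalue problem near the fold points}\label{sec:folds}

We now prove Proposition~\ref{prop:transfer}. The reflection $(u,w)\mapsto(u_1+\bar u_1-u,\ f(u_1)+f(\bar u_1)-w)$ exchanges the two folds. It leaves $f'(U)$ and \eqref{planar} unchanged, and in \eqref{TW} it changes only the additive constant in $g$, so that $(g_1,g_2)$ becomes $(-\bar g_1,-\bar g_2)$. We use this constant only through the signs of $g$ on the slow arcs. It therefore suffices to treat $\mathcal I_\lf=[\xi_-,\xi_+]$.

\subsection{Setup}

Translate the front so that $u_\f(0)$ is close to $u_1$, and translate the wave so that $U(0)=u_\f(0)$ during its passage along the front. Then $U\to u_\f$ in $C^1_{\mathrm{loc}}$ and $\pm\xi_\pm\asymp\eps^{-1}$. By Theorem~\ref{thm:existence} and Lemma~\ref{lem:riccati},
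\begin{equation}\label{zones}
-G,\ c+r_0,\ u_2-U\asymp1\quad\text{on }[0,\xi_+],\qquad\qquad G,\ \Re r\asymp1\quad\text{on }[\xi_-,-C].
\end{equation}
The fold has the length scale $1/\omega$, where $\omega=\theta_\lf\eps^{1/3}$. We use the weights
\[
h(\xi)=\begin{cases}(1+\xi)^{-1}+\sqrt{\eps(1+\xi)},&\xi\ge0,\\ 1,&\xi<0,\end{cases}\qquad\varphi(\xi)=\frac1{(1+|\xi|)^2}+\sqrt{\frac\eps{1+|\xi|}},
\]
which will bound $|U-u_1|$ and $|U'|$, respectively. In each sum, the two terms are comparable at $\xi\asymp1/\omega$. On $\mathcal I_\lf$ we have $\int\varphi\le C$ and $\eps\le Ch\varphi\le C\varphi$.

Let $K(\xi,\eta)=\exp(-\int_\xi^\eta r)$, and write $K_0$ for $K$ at $\lambda=0$. Solutions of \eqref{planar} satisfy
\begin{equation}\label{duhamel}
p(\xi)=K(\xi,\xi')p(\xi')+\eps\int_\xi^{\xi'}K(\xi,\eta)s(\eta)q(\eta)\de\eta .
\end{equation}
Finally, as in Appendix~\ref{app:airy}, we let $\varpi(t)=\Ai(t-\Omega_0)^2/\Ai'(-\Omega_0)^2$ and $S(t)=\int_t^\infty\varpi$.

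\subsection{The wave train near the fold}

\begin{lemma}\label{lem:wave}
\begin{enumerate}
\item[(i)] On $[0,\xi_+]$ we have $U'<0$ and $|U-u_1|\le Ch$, and $U'(\xi_+)=O(\eps)$. There is a point $\xi_*\asymp1/\omega$ such that $u_1-U\asymp h$ on $[\xi_*,\xi_+]$.
\item[(ii)] For each $N>0$ we have $|U'|\asymp(1+\xi)^{-2}$ on $[0,N/\omega]$, with constants depending on $N$.
\item[(iii)] For each $t>0$ we have $\dfrac{\eps g_1}{c^2\omega U'(t/\omega)}\to\dfrac{\varpi(t)}{S(t)}$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Monotonicity.} Apply \eqref{duhamel} to $(U',G)$. On $[\xi_+,\xi_++b/\eps]$ we have $r_0\asymp1$ and $-s_0G\asymp1$, which gives $-U'(\xi_+)\asymp\eps$. A second application, with $\xi'=\xi_+$, gives $U'<0$ on $[0,\xi_+]$.

\emph{The slow arc.} Put $x=U-u_1$, $y=W-f(u_1)$, and $H=f(U)-W=x^2(D-x)-y$. Inserting \eqref{Uprime} into $U''+cU'=-H$, we obtain on $[0,\xi_+]$ the first-order equations
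\begin{equation}\label{xy}
-(c+r_0)x'=H+\eps s_0|G|,\qquad y'=\eps|G|/c\asymp\eps .
\end{equation}
In particular, $H\ge-C\eps$ and $H(\xi_+)=O(\eps)$. Define $\xi_*$ by $x(\xi_*)=-\eps^{1/3}$. At points of $[\xi_*,\xi_+]$ where $H\ge0$, we have
\[
H'=|f'(U)||x'|-y'\ge b\eps^{1/3}H-C\eps .
\]
If $H$ exceeded a large multiple of $\eps^{2/3}$ on this interval, it would increase from there on, contradicting $H(\xi_+)=O(\eps)$. Hence $|H|\le C\eps^{2/3}$ on $[\xi_*,\xi_+]$. Since $x^2\ge\eps^{2/3}$ there, it follows that
\begin{equation}\label{arc}
|y(\xi_*)|\le C\eps^{2/3},\qquad x^2\asymp\eps^{2/3}+\eps(\xi-\xi_*)\quad\text{on }[\xi_*,\xi_+].
\end{equation}

\emph{The fold.} Rescale by $t=\omega\xi$, $X=Dx/(c\omega)$, and $Y=Dy/(c\omega)^2$, and note that $\eps|g_1|=c^3\omega^3/D$. As long as $(X,Y)$ stays bounded, $\Gamma_\eps$ tends to the fold, so $r_0\to0$ and $G\to g_1$. Then \eqref{xy} becomes
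\[
X_t=Y-X^2+o(1),\qquad Y_t=1+o(1).
\]
By \eqref{arc}, $(X,Y)$ is bounded at $t_*=\omega\xi_*$. Every sequence $\eps\to0$ thus has a subsequence along which $(X,Y)(t_*+\cdot)$ converges to a solution of the limit system, in $C^1_{\mathrm{loc}}$ on its maximal interval of existence. By \eqref{arc} again, this solution exists and has $X<0$ for all positive times. Lemma~\ref{lem:airy} shows that it is $X=\Ai'(Y)/\Ai(Y)$, with $Y$ ranging over $(-\Omega_0,\infty)$.

It remains to locate the pole $Y=-\Omega_0$. For small $\tau>0$, let $t_\tau$ be the time at which $Y=-\Omega_0+\tau$. It is positive because $X(0)\to\infty$, and $X(t_\tau)\ge1/(2\tau)$ for small $\eps$. On $[0,t_\tau/\omega]$ we have $y<0<x$, so \eqref{xy} gives
\begin{equation}\label{reciprocal}
\left(\frac1x\right)'=\frac{D-x+(|y|+\eps s_0|G|)x^{-2}}{c+r_0}\ge b .
\end{equation}
Thus $t_\tau\le C\tau$, with $C$ independent of $\tau$. Since $\tau$ is arbitrary, the pole lies at $t=0$. That is, $t_*$ has a positive limit, and
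\[
Y(t)\to t-\Omega_0,\qquad X(t)\to\frac{\Ai'(t-\Omega_0)}{\Ai(t-\Omega_0)}\qquad\text{in }C^1_{\mathrm{loc}}(0,\infty).
\]
The limit does not depend on the subsequence. The quantity in (iii) equals $-1/X_t$, so (iii) follows from Lemma~\ref{lem:airy}.

\emph{The tail of the front.} Fix a small $\tau$. On $[0,\tau/\omega]$ we have $0<-y\le C\omega^2\le Cx^2$, so \eqref{reciprocal} gives $(1/x)'\asymp1$. Hence $x\asymp(1+\xi)^{-1}$ and $|x'|\asymp(1+\xi)^{-2}$ there. On $[\tau/\omega,N/\omega]$, the convergence of $X$ gives $|x|\le C\omega$ and $|x'|\asymp\omega^2$. This proves (ii) and, together with \eqref{arc}, the rest of (i).
\end{proof}

\subsection{Estimates on the kernel}

\begin{lemma}\label{lem:coefficients}
We have $r_0\ge bh$ on $[2\xi_*,\xi_+]$. On all of $\mathcal I_\lf$,
\begin{equation}\label{coefficients}
r_0=O(h),\qquad r=r_0-\frac{\lambda^2}{c^3}+O\big(|\lambda|h+|\lambda|^3\big),\qquad s=\frac1{c^2}+O(h+|\lambda|).
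\end{equation}
\end{lemma}

\begin{proof}
We have $h(\eta)\le(1+\xi-\eta)h(\xi)$ for $\eta\le\xi$. By \eqref{green}, the operators $(\partial+B)^{-1}$ therefore preserve bounds of the form $O(h)$ on $(-\infty,\xi_+]$. Now \eqref{riccati} gives
\begin{align*}
(\partial+c+r_0)\,r_0&=\eps s_0-f'(U),\\
(\partial+c+2k+r+r_0)\left(r-r_0+k^2/c\right)&=(2k+r+r_0)k^2/c-2kr_0+\eps(s-s_0),\\
(\partial+c+2k+r+\eps\gamma/c)\left(s-c^{-2}\right)&=-(2k+r+\eps\gamma/c)/c^2 .
\end{align*}
Lemma~\ref{lem:wave}(i) gives $f'(U)=O(h)$, and Lemma~\ref{lem:riccati} gives $r-r_0,\,s-s_0=O(\lambda)$. The three estimates in \eqref{coefficients} follow in turn.

For the lower bound, let $\xi\ge2\xi_*$ and write $r_0(\xi)$ as an integral by \eqref{green} and the first identity. By Lemma~\ref{lem:wave}(i), the integrand is positive on $[\xi_*,\xi]$, and the part $[\xi-1,\xi]$ contributes at least $bh(\xi)$. The part $(-\infty,\xi_*]$ is $O(\re^{-b/\omega})$, which is negligible since $h\ge b\omega$.
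\end{proof}

Since $\Re(\lambda^2)=2(\Re\lambda)^2-|\lambda|^2$, we deduce for small $\mu_0$ that
\begin{align}
\Re(r-r_0)&\ge b|\lambda|^2-C|\lambda|h-C(\Re\lambda)^2&&\text{on }\mathcal I_\lf,\label{real1}\\
\Re r&\ge bh-C(\Re\lambda)^2&&\text{on }[2\xi_*,\xi_+].\label{real2}
\end{align}
On the remaining interval near the fold, we use the derivative of the wave. Dividing \eqref{Uprime} by $U'$ and integrating gives the exact formula
\begin{equation}\label{K0}
K_0(\xi,\eta)=\frac{U'(\xi)}{U'(\eta)}\exp\left(-\int_\xi^\eta\beta\right),\qquad\beta=\frac{\eps s_0G}{U'}>0,\qquad0\le\xi\le\eta\le\xi_+ .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $|\Re z|\le1$ and $\xi_1=N/\omega$, where $N$ is a large constant. Then
\begin{equation}\label{kernel}
|K(\xi,\eta)|\le C\begin{cases}\re^{-b\sqrt{\eps\xi}\,(\eta-\xi)},&\xi_1\le\xi\le\eta\le\xi_+,\\[2pt] \left(\frac{1+\eta}{1+\xi}\right)^2\re^{-b|\lambda|^2(\eta-\xi)},&0\le\xi\le\eta\le\xi_1,\\[2pt] \re^{-b(\eta-\xi)},&\xi_-\le\xi\le\eta\le0 .\end{cases}
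\end{equation}
Consequently, for all $\xi\in\mathcal I_\lf$,
\begin{equation}\label{integrals}
\eps|K(\xi,\xi_+)|+\eps\int_\xi^{\xi_+}|K(\xi,\cdot)|\le C\varphi(\xi),\qquad\int_\xi^{\xi_+}|K(\xi,\cdot)|\,h\varphi\le C|\log\eps|\,\varphi(\xi).
\end{equation}
\end{lemma}

\begin{proof}
We have $(\Re\lambda)^2\le\eps^{1/3}$. For large $N$, \eqref{real2} gives $\Re r\ge b\sqrt{\eps\xi}$ on $[\xi_1,\xi_+]$, which proves the first case. The third case follows from \eqref{zones}. In the second case, $K_0\le C(1+\eta)^2/(1+\xi)^2$ by \eqref{K0} and Lemma~\ref{lem:wave}(ii). With $l=\eta-\xi$ we have $\int_\xi^\eta h\le C\log(1+l)\le C\sqrt l$, so \eqref{real1} gives
\[
\log|K/K_0|\le-b|\lambda|^2l+C|\lambda|\sqrt l+C\le-\tfrac b2|\lambda|^2l+C .
\]

We prove \eqref{integrals} from right to left, using $K(\xi,\eta)=K(\xi,\xi')K(\xi',\eta)$. On $[\xi_1,\xi_+]$ we have $h\varphi\asymp\eps$, and both left-hand sides are at most $C\eps/\sqrt{\eps\xi}\le C\varphi(\xi)$. In particular they are $O(\omega^2)$ at $\xi_1$. On $[0,\xi_1]$ they are therefore at most
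\[
\frac C{(1+\xi)^2}\left(1+\int_0^{\xi_1}(1+\eta)^2F(\eta)\de\eta\right),
\]
where $F=\eps$ and $F=h\varphi\le C(1+\eta)^{-3}$, respectively. The integral is $O(1)$ in the first case and $O(|\log\eps|)$ in the second. The bounds extend to $[\xi_-,0]$ by the exponential decay of $K$, since $\varphi(\eta)\le(1+\eta-\xi)^2\varphi(\xi)$ for $\xi\le\eta\le0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}

Part (i) follows from \eqref{zones} and \eqref{real2}. For the other parts, let $|\Re z|\le1$, and let $(p,q)$ solve \eqref{planar} with $\lambda$-independent data $(\Delta/\eps,Q)(\xi_+)$ of norm at most one. By Lemma~\ref{lem:wave}(i), $p(\xi_+)=O(\eps)$ and $q(\xi_+)=O(1)$. Write $Q_\pm=Q(\xi_\pm)$.

\paragraph{A priori bounds.} By \eqref{duhamel} and \eqref{integrals},
\[
|p(\xi)|+|q'(\xi)|\le C\varphi(\xi)\Big(1+\max_{[\xi,\xi_+]}|q|\Big).
\]
Since $\int\varphi\le C$, Gr\"onwall's inequality yields
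\begin{equation}\label{apriori}
|q|\le C,\qquad|p|\le C\varphi\qquad\text{on }\mathcal I_\lf .
\end{equation}
This applies to $(U',G)$ as well, so $|U'|\le C\varphi$ and $|\Delta|\le C\varphi$.

Let a dot denote $\partial_\lambda$ at $\lambda=0$. The pair $(\dot p,\dot q)$ vanishes at $\xi_+$ and solves \eqref{planar} at $\lambda=0$, with the extra term $\dot rp-\eps\dot sq$ in the first equation. By Lemma~\ref{lem:riccati}, \eqref{coefficients}, and \eqref{apriori}, this term is $O(h\varphi)$. The same argument, now with both parts of \eqref{integrals}, gives $|\dot q|\le C|\log\eps|$ and $|\dot p|\le C|\log\eps|\varphi$. As $\varphi(\xi_-)\asymp\eps$, this proves (iii).

It remains to compute the limit in (ii), which we do on each of the three length scales.

\paragraph{The slow arcs.} From \eqref{planar} we compute
\[
Q'=\frac\Delta{G^2},\qquad\Delta'=\left(r_0+\frac{\eps\gamma}c\right)\Delta+G\big((r-r_0)p-\eps(s-s_0)q\big),
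\]
and the last term is $O(|\lambda|\varphi)$. Fix a small $\nu>0$. On the two intervals where $|\xi|\ge\nu/\eps$, we have $r_0\ge b\sqrt\nu$ and $\varphi\le C_\nu\eps$. Integrating backward from the right end $\xi'$ of either interval gives
\[
|\Delta(\xi)|\le C_\nu\eps\left(|\lambda|+\re^{-b\sqrt\nu(\xi'-\xi)}\right).
\]
Hence $\Delta(\xi_-)/\eps=o(1)$, which is the claim for the first row of $T_\lf$. Moreover, $\int|\Delta|=o(1)$ on these intervals. On $1/\nu\le|\xi|\le\nu/\eps$ we have $\int|\Delta|\le C\int\varphi\le C\sqrt\nu$. Since $|G|\ge b$ for $|\xi|\ge1/\nu$, it follows that
\begin{equation}\label{slow}
|Q(\xi)-Q_\pm|\le C\sqrt\nu+o(1)\qquad\text{for }\pm\xi\ge1/\nu,
\end{equation}
with $C$ independent of $\nu$.

\paragraph{The front.} Let $P=p(0)/U'(0)$, which is bounded. The function $\psi=p-PU'$ vanishes at $0$ and solves $\psi'=r_0\psi+O(|\lambda|+\eps)$. So $p=Pu_\f'+o(1)$ on $[-1/\nu,1/\nu]$, and
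\[
q(-1/\nu)-q(1/\nu)=P\big(u_\f(-1/\nu)-u_\f(1/\nu)\big)+o(1).
\]
Insert $q=GQ$ and \eqref{slow}, and note that $G(\pm1/\nu)\to g(u_\f(\pm1/\nu),f(u_1))$. Since $\nu$ is arbitrary, we obtain the jump relation
\begin{equation}\label{jump}
g_2Q_--g_1Q_+=DP+o(1).
\end{equation}

\paragraph{The fold.} We compute $P$ from \eqref{duhamel} with $\xi=0$ and $\xi'=\xi_+$. The boundary term is $O(\eps\omega^{-2})=o(1)$ by \eqref{kernel}. Substituting $\eta=t/\omega$, we get
\[
P=\int_0^{\omega\xi_+}\mathcal K(t)\,\frac{c^2(sq)(t/\omega)}{g_1}\de t+o(1),\qquad\mathcal K(t)=\frac{\eps g_1K(0,t/\omega)}{c^2\omega U'(0)} .
\]
By \eqref{kernel}, $|\mathcal K(t)|\le C\re^{-bt}$. The second factor of the integrand is bounded, and for fixed $t>0$ it equals $Q_++o(1)$ by \eqref{coefficients} and \eqref{slow}. We claim that, for fixed $t>0$,
\begin{equation}\label{density}
\mathcal K(t)=\re^{\zeta t}\varpi(t)+o(1),\qquad\zeta=\frac{\lambda^2}{c^3\omega}=\frac{z^2}{\theta_\lf c^3}.
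\end{equation}

First let $\lambda=0$. By Lemma~\ref{lem:wave}(ii), (iii) and \eqref{coefficients}, the function $\omega^{-1}\beta(\cdot/\omega)$ is uniformly bounded on $(0,t]$ and converges pointwise to $\varpi/S=-S'/S$. Since $S(0)=1$, formula \eqref{K0} gives
\[
\mathcal K(t)=\frac{\eps g_1}{c^2\omega U'(t/\omega)}\exp\left(-\int_0^{t/\omega}\beta\right)\to\frac{\varpi(t)}{S(t)}\,S(t)=\varpi(t).
\]
For general $\lambda$, we may pass to subsequences and assume that $\zeta$ is bounded or that $|\zeta|\to\infty$. In the first case $\lambda=O(\eps^{1/6})$, and \eqref{coefficients} gives
\[
-\int_0^{t/\omega}(r-r_0)=\zeta t+O(\eps^{1/6}|\log\eps|),
\]
which implies \eqref{density}. In the second case $\Re\zeta\to-\infty$, because $|\Re z|\le1$. Also $|\mathcal K(t)|\le C\re^{-b|\zeta|\min\{t,N\}}$ by \eqref{kernel}. So both $\mathcal K(t)$ and $\re^{\zeta t}\varpi(t)$ tend to zero, and the claim holds again.

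Since $\Re\zeta\le C$ and $\varpi$ decays faster than any exponential, dominated convergence and \eqref{laplace} yield
\[
P=Q_+\int_0^\infty\re^{\zeta t}\varpi(t)\de t+o(1)=\big(1-\Upsilon_\lf(z)\big)Q_++o(1).
\]
Inserting this into \eqref{jump} and using $g_1+D=g_2$, we arrive at $Q_-=A_\lf(z)Q_++o(1)$. This is the claim for the second row of $T_\lf$, and (ii) is proved.\qed

\section{The region \texorpdfstring{$R_{2,\eps}(\mu)$}{R2}}\label{sec:R2}

\subsection{The fast subsystem}

\begin{lemma}\label{lem:fast}
Let $u_*$ be the first component of a limit profile, and let $\Re\lambda\ge0$, $\lambda\ne0$. Then every bounded solution of $u''+cu'+f'(u_*)u=\lambda u$ on $\R$ vanishes.
\end{lemma}

\begin{proof}
At either end, $f'(u_*)$ tends to a limit $\alpha\le0$. The characteristic roots there are $\nu_\pm=-c/2\pm\sqrt Z$, with $Z=c^2/4+\lambda-\alpha$. Since $2(\Re\sqrt Z)^2=|Z|+\Re Z>c^2/2$, we have $\Re\nu_+>0$ and $\Re\nu_-<-c$. This settles the case of constant $u_*$.

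For the front and the back, the standard theory of asymptotically constant hyperbolic systems~\cite{Coppel} shows that $(u,u')$ decays exponentially at $-\infty$ and is $O(\re^{-c\xi})$ at $+\infty$. So $\psi=\re^{c\xi/2}u$ and $\psi'$ decay exponentially at both ends. By \eqref{rhat}, the bounded real function $n=\hat r+c/2$ satisfies $n'+n^2=c^2/4-f'(u_*)$, whence $\lambda\psi=\psi''-(n'+n^2)\psi$. Integration by parts gives
\[
\lambda\int_\R|\psi|^2=-\int_\R|\psi'-n\psi|^2 .
\]
As $\lambda\notin(-\infty,0]$, we conclude that $\psi=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:R2}}

Suppose that there is spectrum $\lambda\in R_{2,\eps}(\mu)$ along a sequence $\eps\to0$. Let $(u,w)$ be a corresponding nontrivial solution with $(u,w)(\xi+L)=\re^{\ri\rho L}(u,w)(\xi)$. Since $u=0$ would imply $w=0$, we may normalize $\|u\|_\infty=1$. Let $\|\cdot\|$ denote the norm of $L^2(0,L)$. The equation for $w$ gives
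\begin{equation}\label{wenergy}
\frac c2\big(|w|^2\big)'=(\Re\lambda+\eps\gamma)|w|^2-\eps\Re(u\bar w).
\end{equation}
Multiply the equation for $u$ by $\bar u$, integrate over a period, take real parts, and eliminate $\int\Re(u\bar w)$ by \eqref{wenergy}. The result is
\[
\Re\lambda\,\|u\|^2+\|u'\|^2+\left(\gamma+\frac{\Re\lambda}\eps\right)\|w\|^2=\int_0^Lf'(U)|u|^2 .
\]
Hence $\frac\gamma2\|w\|^2\le\frac12\eps\gamma L+\int_0^Lf'(U)_+$, and Lemma~\ref{lem:limit}(ii) gives $\|w\|^2/L\to0$. By \eqref{wenergy}, the periodic function $|w|^2$ has derivative at least $-2\eps|w|/c$. Therefore
\[
\|w\|_\infty^2\le\frac{\|w\|^2}L+\frac{2\eps}c\sqrt L\,\|w\|\to0 .
\]

Next, $\lambda$ stays bounded. Indeed, with $\nu_\pm=-c/2\pm\sqrt{c^2/4+\lambda}$ we have
\[
(\partial-\nu_+)(\partial-\nu_-)u=w-f'(U)u .
\]
For large $|\lambda|$ in $R_{2,\eps}(\mu)$ we have $|\Re\nu_\pm|\ge b|\lambda|^{1/2}$. Inverting both factors on bounded functions gives $1=\|u\|_\infty\le C/|\lambda|$.

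It follows that $u''+cu'$ is uniformly bounded, and hence so are $u'$ and $u''$. Translate a maximum of $|u|$ to the origin. By Lemma~\ref{lem:limit}(i) and the Arzel\`a--Ascoli theorem, a subsequence converges to a bounded solution of $u''+cu'+f'(u_*)u=\lambda_*u$ along a limit profile, with $|u(0)|=1$, $\Re\lambda_*\ge0$, and $|\lambda_*|\ge\mu$. This contradicts Lemma~\ref{lem:fast}.\qed

\appendix

\section{Properties of the Airy function}\label{app:airy}

We use the following facts from~\cite[Chapter~9]{DLMF}. The functions $\Ai$ and $\Bi$ span the solutions of $\psi''=y\psi$. As $y\to\infty$, $\Ai$ and $\Ai'$ decay faster than any exponential, while $\Bi$ and $\Bi'$ tend to $+\infty$. The largest zero $-\Omega_0$ of $\Ai$ is negative and simple. The identities below also appear in~\cite[\S4.2 and Appendix~C]{ACRS}; we include their short proofs.

\begin{lemma}\label{lem:airy}
The function $\varpi(t)=\Ai(t-\Omega_0)^2/\Ai'(-\Omega_0)^2$ is a probability density on $(0,\infty)$ with mean $\frac23\Omega_0$. With $S(t)=\int_t^\infty\varpi$, we have $(\Ai'/\Ai)'(t-\Omega_0)=-S(t)/\varpi(t)$. The only maximal solution of $\mathrm dX/\mathrm dY=Y-X^2$ that exists and is negative for all large $Y$ is $\Ai'/\Ai$ on $(-\Omega_0,\infty)$.
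\end{lemma}

\begin{proof}
The Airy equation gives
\[
\big(\Ai'(y)^2-y\Ai(y)^2\big)'=-\Ai(y)^2,\qquad\big(y^2\Ai(y)^2-y\Ai'(y)^2+\Ai(y)\Ai'(y)\big)'=3y\Ai(y)^2 .
\]
By the first identity,
\begin{equation}\label{survival}
S(t)=\frac{\Ai'(y)^2-y\Ai(y)^2}{\Ai'(-\Omega_0)^2},\qquad y=t-\Omega_0 .
\end{equation}
This gives $S(0)=1$ and the formula for $(\Ai'/\Ai)'$. By the second identity, $t-\Omega_0$ has mean $-\frac13\Omega_0$. Finally, every real solution of the Riccati equation is $\psi'/\psi$ with $\psi=c_1\Ai+c_2\Bi$, and it is positive for large $Y$ unless $c_2=0$.
\end{proof}

\begin{lemma}\label{lem:Upsilon}
For $j=\lf,\uf$, the function $\Upsilon_j$ is entire, and
\begin{equation}\label{laplace}
1-\Upsilon_j(z)=\int_0^\infty\re^{\zeta t}\varpi(t)\de t,\qquad\zeta=\frac{z^2}{\theta_jc^3}.
\end{equation}
We have $\Upsilon_j(z)=-\frac23\Omega_0\zeta+O(z^4)$ near $0$, $\Upsilon_j(\ri y)\in(0,1)$ for real $y\ne0$, and $\Upsilon_j(z)\to1$ as $z\to\infty$ in the strip $|\Re z|\le1$. There is $b>0$ such that $|\Upsilon_j(z)|\ge b\min\{1,|z|^2\}$ for $|\Re z|\le b$.
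\end{lemma}

\begin{proof}
By \eqref{Upsilon} and \eqref{survival}, $\Upsilon_j(z)=-\zeta\int_0^\infty\re^{\zeta t}S(t)\de t$, and integration by parts gives \eqref{laplace}. The next three assertions follow from \eqref{laplace} and Lemma~\ref{lem:airy}, since $\Re\zeta\to-\infty$ as $z\to\infty$ in the strip. They show that $|\Upsilon_j(z)|/\min\{1,|z|^2\}$ extends continuously to $0$ and $\infty$ and is positive on the compactified imaginary axis. The last assertion follows by compactness.
\end{proof}

\end{document}
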